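\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Kanev's criterion for extending morphisms from open subsets of smooth fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kanev's theorem on finite, fiberwise birational morphisms over a reduced base, and deduce his criterion for extending morphisms. The isomorphism is obtained from Nakayama's lemma, Krull's intersection theorem and the normality of regular rings.
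\end{abstract}

\begin{keyword}
extension of morphisms \sep integral closure \sep flat local homomorphism
\MSC[2020] 14A10, 14D06, 13B22
\end{keyword}

\maketitle

\section*{Introduction}
A finite birational morphism onto a normal variety is an isomorphism. This is why a rational map from a nonsingular curve to a complete variety is defined everywhere. In moduli problems one meets smooth families over a base which is only known to be reduced. Their total spaces need not be normal, so the classical argument does not apply. Kanev showed that its conclusion survives if birationality is required on every fiber.

\begin{theorem}[{\cite[Theorem~1]{Ka}}]\label{iso}
Let $f:X\to Y$ and $h:Y\to S$ be morphisms of varieties over an algebraically closed field, and put $g=h\circ f$. Assume that:
\begin{enumerate}
\item[(a)] $h$ is smooth of relative dimension $d\geq 1$;
\item[(b)] $f$ is a finite surjection;
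\item[(c)] each nonempty fiber of $g$ is irreducible and contains a point where $g$ is smooth;
\item[(d)] $f$ maps each nonempty fiber $g^{-1}(s)$ birationally to $h^{-1}(s)$.
\end{enumerate}
Then $f$ is an isomorphism.
\end{theorem}

From it he obtained the following extension criterion.

\begin{theorem}[{\cite[Theorem~2]{Ka}}]\label{ext}
Consider morphisms $h:Y\to S$ and $P\to S$ of varieties over an algebraically closed field. Assume that $P\to S$ is proper and that $h$ is smooth, with all nonempty fibers irreducible of dimension $d\geq 1$. Let $\varphi:U\to P$ be an $S$-morphism defined on an open set $U\subset Y$ which meets every nonempty fiber of $h$. Denote by $X$ the closure in $Y\times_S P$ of the graph $\Gamma$ of $\varphi$. If the projection $f:X\to Y$ has finite fibers over the points of $Y\setminus U$, then $\varphi$ extends in exactly one way to an $S$-morphism $Y\to P$.
\end{theorem}

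Both results are derived in \cite{Ka} from a theorem on a flat local homomorphism $(A,\fm)\to R$ and a finite $R$-algebra $B$, which is Theorem~\ref{main} below. Its proof there follows an idea of Koll\'ar \cite[Theorem~9]{Ko1}. One splits the sequence $0\to R\to B\to B/R\to 0$ by showing that $\Ext^1_R(B/R,R)=0$. The vanishing comes from a depth estimate, which is proved by describing $\hat R$ as a power series ring and applying Weierstrass preparation.

We prove instead that $R$ is integrally closed in its localization $R_{\fm R}$. An integral element has one denominator $a$ which is a nonzerodivisor of $A$, and another denominator $t\notin\fm R$. Since $t$ can be cancelled modulo $aR$, the element lies in $R$. This requires no completion, depth, $\Ext$ or study of the flat locus.

The pair $a,t$ is the counterpart in $R$ of the regular sequence constructed in $\hat R$ in \cite[Proposition~5]{Ka}. The cancellation property (Lemma~\ref{cancel}) is classical: it follows from the flatness of $R/tR$ over $A$ \cite[Theorem~22.5]{Ma2}, which Koll\'ar applies to a similar denominator in \cite[\S 1]{Ko2}. We include its short direct proof. Temkin \cite[\S 3.5]{Te} also controls finite modifications by means of the generic fiber together with the generic points of the other fibers.

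Section~\ref{s1} contains the proof of Theorem~\ref{main}. Theorems~\ref{iso} and~\ref{ext} are proved in Section~\ref{s2}, where a density argument replaces the analysis of irreducible components in \cite[Proposition~6]{Ka}.

\medskip\noindent
\emph{Notation.} The residue field at a prime $\fp$ is $k(\fp)$, and $X_s$ is the scheme-theoretic fiber over $s$. A Noetherian ring is normal if it is reduced and integrally closed in its total ring of fractions. Regular local rings are domains, and regular rings are normal \cite[Theorems~14.3 and~19.4]{Ma2}. Varieties are reduced, separated and of finite type, and may be reducible. In Theorems~\ref{iso} and~\ref{ext}, points are closed points and fibers are taken over closed points.

\section{The main theorem}\label{s1}

\begin{theorem}[{\cite[Theorem~3]{Ka}}]\label{main}
Let $(A,\fm)\to(R,\fn)$ be a flat local homomorphism of Noetherian local rings, with $A$ reduced. Assume that:
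\begin{enumerate}
\item[(a)] $R/\fm R$ is regular of dimension $n\geq 1$, and the extension $k(\fn)/k(\fm)$ is separable;
\item[(b)] $R\otimes_A k(\fp)$ is regular whenever $\fp$ is a minimal prime of $A$.
\end{enumerate}
Write $h:Y=\Spec R\to S=\Spec A$ for the induced morphism and $s_0$ for the closed point of $S$. Let $f:X\to Y$ be a morphism of schemes, put $g=h\circ f$, and assume that:
\begin{enumerate}
\item[(i)] $f$ is a finite surjection;
\item[(ii)] $X_{s_0}$ is irreducible, and is reduced at its generic point $\eta$;
\item[(iii)] $g$ is flat at $\eta$;
\item[(iv)] $k(\zeta)\to k(\eta)$ is an isomorphism, where $\zeta=f(\eta)$ is the generic point of $Y_{s_0}$;
\item[(v)] $g^{-1}(s_0)$ lies in each irreducible component of $X$.
\end{enumerate}
Then $Y$ is reduced, $f$ induces an isomorphism $X_{\red}\to Y$, and $\eta$ belongs to the open set where $X$ is reduced. If $R$ is a localization of a finitely generated $A$-algebra, or if $A$ is a $G$-ring, then (b) is a consequence of (a).
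\end{theorem}

\begin{proof}[Start of proof of Theorem~\ref{main}]
By (a) the ideal $\fq=\fm R$ is prime; it is the point $\zeta$. As $A$ is reduced, its total ring of fractions is $K=\prod k(\fp)$, the product being over the minimal primes. By (b) the ring $R\otimes_A K$ is normal. It contains $R$ by flatness, so $R$ is reduced.

By (i) we have $X=\Spec B$ for a finite $R$-algebra $B$. The kernel of $R\to B$ lies in every prime of $R$, since $f$ is surjective, and is therefore zero. A prime of $B$ over $\fq$ belongs to $X_{s_0}$, so it contains $\eta$. It then equals $\eta$, because in a finite extension there are no strict inclusions between primes lying over the same prime. Thus $B_\fq$ is local and equals $B_\eta$. From $\fq B=\fm B$, (ii) and (iv) we get
\[
B_\fq/\fq B_\fq=\cO_{X_{s_0},\eta}=k(\eta)=k(\fq).
\]
By Nakayama's lemma the injection $R_\fq\to B_\fq$ is surjective. Hence
\begin{equation}\label{generic}
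R_\fq=B_\fq=B_\eta .
\end{equation}
In particular $X$ is reduced at $\eta$.

The last sentence of the theorem does not involve $X$ and is independent of the rest. It follows from known results on smoothness, and we quote them as in \cite{Ka}. Suppose first that $R=\cO_{T,z}$ with $T$ of finite type over $S$. The fiber $T_{s_0}$ is regular at $z$ with separable residue field, hence smooth at $z$ \cite[II.5.10]{SGA1}. Since $T\to S$ is also flat at $z$, it is smooth near $z$ \cite[II.2.1]{SGA1}. So all the rings $R\otimes_A k(\fp)$ are regular.

Suppose next that $A$ is a $G$-ring. Being local, it is quasi-excellent \cite[\S 34]{Ma1}. The regular local ring $R/\fm R$ has separable residue field over $k(\fm)$, so it is formally smooth over $k(\fm)$ \cite[28.M]{Ma1}; the topologies are those of the maximal ideals. A flat local homomorphism of Noetherian local rings with formally smooth closed fiber is formally smooth \cite[Ch.~0, 19.7.1]{EGA}. By Andr\'e's theorem \cite{An}, such a homomorphism has geometrically regular fibers if its source is quasi-excellent. This gives (b).
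\end{proof}

It remains to prove that $B_{\red}=R$. In view of \eqref{generic}, we need to know which elements of $R_\fq$ are integral over $R$.

\begin{lemma}\label{cancel}
Let $(A,\fm)\to R$ be a flat local homomorphism of Noetherian local rings such that $\fq=\fm R$ is prime. Let $I\subset A$ be an ideal, $t\in R\setminus\fq$ and $r\in R$. If $tr\in IR$, then $r\in IR$.
\end{lemma}

\begin{proof}
Put $I_j=I+\fm^j$, so that $I_0=A$ and each $I_j/I_{j+1}$ is a vector space over $A/\fm$. By flatness
\[
I_jR/I_{j+1}R\cong (I_j/I_{j+1})\otimes_A R .
\]
This is a free module over the domain $R/\fq$, so $t$ acts injectively on it. As $tr\in I_{j+1}R$, we see that $r\in I_jR$ implies $r\in I_{j+1}R$. Therefore $r\in\bigcap_j(IR+\fq^j)$, which is $IR$ by Krull's intersection theorem.
\end{proof}

\begin{proposition}\label{closed}
Let $A\to R$ and $\fq$ be as in Lemma~\ref{cancel}, and let $K$ be the total ring of fractions of $A$. If $R\otimes_A K$ is normal, then $R\to R_\fq$ is injective and $R$ is integrally closed in $R_\fq$.
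\end{proposition}

\begin{proof}
The elements of $R\setminus\fq$ are nonzerodivisors of $R$, by Lemma~\ref{cancel} with $I=0$. So are the nonzerodivisors of $A$, by flatness. Hence $R_\fq$ and $R\otimes_A K$ both lie between $R$ and its total ring of fractions.

Let $b\in R_\fq$ be integral over $R$. By normality $b\in R\otimes_A K$, so $b=r/a$ with $r\in R$ and $a$ a nonzerodivisor of $A$. Choose $t\in R\setminus\fq$ with $tb\in R$. Then $tr=a(tb)\in aR$. Lemma~\ref{cancel} gives $r\in aR$, that is, $b\in R$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{main}]
The image of $B\to B_\eta=R_\fq$ is integral over $R$, so it equals $R$ by Proposition~\ref{closed}. Thus $R\to B/N$ is an isomorphism, where $N$ is the kernel of $B\to B_\eta$. Each element of $N$ is annihilated by an element outside $\eta$, and by (v) all minimal primes of $B$ are contained in $\eta$. Hence $N$ lies in every minimal prime of $B$. Since $B/N\cong R$ is reduced, $N$ is the nilradical, and $X_{\red}\to Y$ is an isomorphism.
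\end{proof}

Apart from the last sentence of the theorem, the proof uses (a) only to know that $R/\fm R$ is a domain, and (b) only to know that the rings $R\otimes_A k(\fp)$ are normal. The conclusions about $X$ and $Y$ therefore hold under these weaker assumptions. Assumption~(iii) is not used, and follows from \eqref{generic}.

\section{The criterion for extending morphisms}\label{s2}

We reduce both theorems of the Introduction to the following global form of Proposition~\ref{closed}.

\begin{proposition}\label{global}
Let $h:Y\to S$ be a smooth morphism of varieties, and let $U\subset Y$ be an open set such that $U\cap Y_s$ is dense in $Y_s$ for every closed point $s\in S$. Let $f:X\to Y$ be a finite morphism of varieties. If $f$ is an isomorphism over $U$ and $f^{-1}(U)$ is dense in $X$, then $f$ is an isomorphism.
\end{proposition}

\begin{proof}
For a closed point $y\in Y$ put $A=\cO_{S,h(y)}$, $R=\cO_{Y,y}$ and $B=(f_*\cO_X)_y$. We must show that $R\to B$ is bijective. The ring $A$ is reduced and $A\to R$ is flat with regular fibers, so Proposition~\ref{closed} applies. The prime $\fq=\fm R$ is a generic point of $Y_{h(y)}$, so it lies in $U$ and $B_\fq=R_\fq$. Hence the image of $B\to B_\fq$ is $R$, and it suffices to show that this map is injective.

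A minimal prime of $B$ is a generic point of $X$. It lies in $f^{-1}(U)\cong U$, and so contracts to a minimal prime of $R$. The latter consists of zero divisors, hence is contained in $\fq$ by Lemma~\ref{cancel}. Thus the elements of $R\setminus\fq$ avoid all minimal primes of the reduced ring $B$. They are therefore nonzerodivisors of $B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
The map of coherent sheaves $\cO_Y\to f_*\cO_X$ is injective, because $Y$ is reduced and $f$ is surjective. Let $U$ be the complement of the support of its cokernel. Then $U$ is open and $f$ is an isomorphism over $U$.

Let $s\in h(Y)$ be a closed point. By (c), $X_s$ is irreducible and is reduced at its generic point $\eta$. The fiber $Y_s$ is smooth and is the image of $X_s$, so it is integral with generic point $\zeta=f(\eta)$. By (d), $k(\zeta)=k(\eta)$. As in the proof of \eqref{generic}, $\eta$ is the only point over $\zeta$, and
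\[
(f_*\cO_X)_\zeta\otimes_{\cO_{Y,\zeta}}k(\zeta)=\cO_{X_s,\eta}=k(\zeta).
\]
Nakayama's lemma gives $\zeta\in U$, and so $\eta\in f^{-1}(U)$. Hence $U\cap Y_s$ is dense in $Y_s$, and the closure of $f^{-1}(U)$ contains $X_s$. As $s$ is arbitrary, this closure contains every closed point of $X$ and so equals $X$. We conclude by Proposition~\ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Give $X$ its reduced structure. The graph $\Gamma\cong U$ is reduced and closed in $U\times_S P$, so $f^{-1}(U)=\Gamma$. Thus $f$ is an isomorphism over $U$, and $f^{-1}(U)$ is dense in $X$. The morphism $f$ is proper with finite fibers, hence finite \cite[Corollary~12.89]{GW}. The nonempty fibers of $h$ are irreducible and meet $U$, so $U$ is dense in each of them. By Proposition~\ref{global}, $f$ is an isomorphism. Composing $f^{-1}$ with the projection $X\to P$ gives an $S$-morphism extending $\varphi$. It is unique because $U$ is dense in the reduced scheme $Y$ and $P$ is separated.
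\end{proof}

\end{document}
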